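\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem*{theorem}{Comparison theorem}
\newcommand{\MP}{M_\text{P}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\eff}{\text{eff}}
\newcommand{\Vi}{V_\text{inf}}
\newcommand{\km}{\kappa_\text{max}}
\newcommand{\df}{\text{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Seesaw-independent bounds on the tensor-to-scalar ratio in Higgs inflation, with and without vacuum stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
If the Higgs field is the inflaton and its potential is known up to $\Lambda=10^{17}$\,GeV, the tensor-to-scalar ratio $r$ has a lower bound that is independent of the potential above $\Lambda$. For the Standard Model with Higgs-portal dark matter and degenerate right-handed neutrinos, Hamada, Kawai, Nakanishi and Oda found numerically $r>10^{-5}$, assuming a positive potential. We prove a comparison theorem for the one-loop renormalization group equations, valid for any number of right-handed neutrinos and any flavor structure. For masses up to $10^{15}$\,GeV it gives $r\gtrsim3.3\times10^{-4}\,[1-(\km/0.22)^2]$, where $\km$ is the largest value of the running portal coupling. Direct detection now confines the thermal singlet to the Higgs resonance, where this coupling is small. The absolute bound therefore rises about thirtyfold, to $r\gtrsim3\times10^{-4}$. We also remove the positivity assumption. Hubble friction in the negative region gives $r\gtrsim2\times10^{-6}$ in general, and $r\gtrsim5\times10^{-5}$ at the central top-quark mass. At that mass, an entropy argument shows that thermal escape from the negative minimum would need $r\gtrsim0.1$, which is excluded.
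\end{abstract}

\tableofcontents

\section{Introduction}

The measured masses of the Higgs boson and the top quark place the Standard Model (SM) close to the boundary of vacuum stability~\cite{Buttazzo,Hiller}. The Higgs potential is then unusually low at large field values, which makes the Higgs field a candidate for the inflaton~\cite{BS,critical}. The predictions of specific models, however, depend on their ultraviolet completion; see Ref.~\cite{Geller} for a recent analysis.

Hamada, Kawai and Oda proposed a way around this dependence~\cite{HKO}. One trusts the potential only below a scale $\Lambda$ and requires that the field can descend from there to the electroweak (EW) vacuum.\footnote{For the related connection between $r$ and stationary points of the SM potential, see Ref.~\cite{Masina}.} Hamada, Kawai, Nakanishi and Oda~\cite{HKNO} applied this idea, with $\Lambda=10^{17}\GeV$, to the SM with scalar dark matter (DM) and right-handed neutrinos. They found $r\gtrsim2\times10^{-3}$ for a DM mass above 0.7\,TeV without the neutrinos. Tuning the neutrino mass weakened this to the absolute bound $r>10^{-5}$. We know of no stronger absolute bound in this framework.

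Three points call for a new analysis. First, Ref.~\cite{HKNO} scanned three patterns of Yukawa couplings with one common Majorana mass, and a general seesaw sector has many more parameters to tune. Second, the LZ experiment has since excluded the TeV-scale thermal singlet~\cite{LZ,EH}, so the bounds derived for that mass range no longer apply to a viable model. Third, the analysis assumed a positive potential below $\Lambda$. Without a sizable portal coupling, this requires a top mass about two standard deviations below the pole-mass average~\cite{Hiller}.

We address all three points analytically; Table~\ref{tab} collects the results. It is well known that neutrino Yukawa couplings destabilize the potential at fixed top mass~\cite{seesaw}. We compare theories at fixed \emph{instability scale} instead. We prove that the seesaw sector then cannot lower the barrier by more than one percent, and can only deepen the negative region beyond it. The gain over Ref.~\cite{HKNO} comes from this theorem together with the LZ constraint, which we take from the literature.

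\begin{table}[t]
\centering
\begin{tabular}{llc}
Potential below $\Lambda$ & Further conditions & Lower bound on $r$\\ \hline
positive & degenerate seesaw, TeV-scale DM~\cite{HKNO} & $10^{-5}$\\ \hline
positive & general seesaw & $3\times10^{-4}$\\
either sign & general seesaw & $2\times10^{-6}$\\
metastable, $m_t=172.4\GeV$ & none & $5\times10^{-5}$\\
metastable, $m_t=172.4\GeV$ & $\xi=100$ & $2\times10^{-3}$\\
metastable, $m_t=172.4\GeV$ & thermalization in the minimum & $0.18$
\end{tabular}
\caption{Bounds for $\Lambda=10^{17}\GeV$. All rows but the first are derived here, for the small portal coupling that is still allowed. The non-minimal coupling $\xi$ is zero unless stated.}
\label{tab}
\end{table}

For a potential that turns negative we derive two further inequalities. The first builds on the Hamilton--Jacobi description of a rolling field~\cite{SB} and on the fact that negative potentials can make a flat universe recollapse~\cite{FFKL}. The second constrains the thermal rescue proposed by Bezrukov, Rubio and Shaposhnikov~\cite{BRS}. They found in their model that the rescue works at large $\xi$ and fails in the critical regime. Our condition does not refer to the shape of the inflationary potential.

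Section~\ref{sec:r} contains the cosmological inequalities and Sec.~\ref{sec:dm} defines the model. We treat the SM potential in Sec.~\ref{sec:sm} and prove the comparison theorem in Sec.~\ref{sec:nu}. Section~\ref{sec:all} gives the bound for a potential of either sign, and Sec.~\ref{sec:sum} concludes. The appendices supply the auxiliary estimates and the arithmetic, which starts from published couplings and can be followed by hand.

\section{Lower bounds on tensor-to-scalar ratio}\label{sec:r}

Let $E=3\MP^2H^2$ be the total energy density, and let $\Vi$ be its value at horizon exit of the CMB scales. With $A_s=2.1\times10^{-9}$~\cite{Planck}, $\MP=2.435\times10^{18}\GeV$ and $\Lambda=10^{17}\GeV$, slow-roll inflation gives
\begin{equation}
r=r_\Lambda\frac{\Vi}{\Lambda^4},\qquad
r_\Lambda:=\frac{2}{3\pi^2A_s}\frac{\Lambda^4}{\MP^4}=91.4 .
\label{r}
\end{equation}

As in Ref.~\cite{HKNO}, we assume that the flat-space potential $V=\lambda_\eff(\varphi)\varphi^4/4$ is valid for $\varphi\le\Lambda$, that inflation occurs at $\varphi>\Lambda$, and that $0\le\xi\le100$.\footnote{We absorb the wave-function factor into $\varphi$, as in Ref.~\cite{Higgstory}. Ref.~\cite{HKNO} normalizes the field at the top mass. In the SM the two conventions differ by about 4\% at $\Lambda$, or 15\% in $r$.} In metric gravity the Einstein-frame potential $U$ and canonical field $\chi$ are given by
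\begin{equation}
U=\frac V{\Omega^4},\qquad
\frac{\df\chi}{\df\varphi}=\frac{\sqrt{\Omega^2+6\xi^2\varphi^2/\MP^2}}{\Omega^2},\qquad
\Omega^2=1+\frac{\xi\varphi^2}{\MP^2}.
\label{frame}
\end{equation}
We quote numbers for $\xi=0$ unless stated otherwise. Below $\Lambda$ we have $\Omega^{-4}>0.73$ and $\df\chi/\df\varphi>0.999$, so a nonzero $\xi$ lowers them by at most 27\%. We write $U_\pm=\max(\pm U,0)$ and call the region $U<0$ the valley.

\subsection{Bound from Hubble friction}

Consider a homogeneous field in a flat universe. Let it exchange energy in any way with matter of density $\rho\ge0$ and pressure $p\ge0$. The Friedmann equations are
\begin{equation}
E=\tfrac12\dot\chi^2+U+\rho,\qquad -2\MP^2\dot H=\dot\chi^2+\rho+p .
\end{equation}
Since $H$ never increases and is positive today, it has always been positive, and $\sqrt E=\sqrt3\MP H$. The inequality of arithmetic and geometric means gives
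\begin{equation}
-2\MP^2\dot H\ \ge\ \tfrac12\dot\chi^2+(E-U)\ \ge\ |\dot\chi|\sqrt{2(E-U)}\ \ge\ |\dot\chi|\sqrt{2U_-}.
\label{amgm}
\end{equation}
Integrate this from horizon exit until the field reaches some $\varphi_1\le\Lambda$ on its way to the EW vacuum. At that moment $E\ge U_+(\varphi_1)$. Hence, for every such $\varphi_1$,
\begin{equation}
\sqrt{\Vi}\ \ge\ \sqrt{U_+(\varphi_1)}+\sqrt{\frac32}\,\frac1\MP\int_{\varphi_1}^\Lambda\sqrt{U_-}\,\frac{\df\chi}{\df\varphi}\,\df\varphi .
\label{fric}
\end{equation}
The first term alone is the bound of Ref.~\cite{HKNO}. The second measures the expansion rate that is lost in crossing the valley.

The second term survives fragmentation of the field, provided that the volume-averaged Friedmann equations hold and $\langle U_+\rangle\le E$. Let $K=\langle\dot\chi^2\rangle/2$. Let $Z$ be the mean gradient and matter energy, whose pressure is at least $-Z/3$. Then $\langle U_-\rangle\le K+Z$. For $W(\chi)=\int_0^\chi\sqrt{U_-}\,\df\chi$, the Cauchy--Schwarz inequality gives
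\begin{equation}
-2\MP^2\dot H\ge\tfrac43K+\tfrac23(K+Z)\ge\tfrac43\sqrt{2K(K+Z)}\ge\tfrac43\left|\frac{\df\langle W\rangle}{\df t}\right| .
\end{equation}
Thus $\sqrt2$ in Eq.~\eqref{amgm} becomes $4/3$, and the bound on $r$ from the valley changes only by a factor $8/9$.

\subsection{Bound from entropy}

Suppose instead that, at scale factor $a_1$, the field is at rest at a point with $U=-U_1<0$, in a homogeneous thermal plasma. It may later reach the EW vacuum smoothly or through bubbles. We use the averaged Friedmann equations. We assume that matter remains a weakly coupled gas with at most $g_*$ effective degrees of freedom, whose total entropy does not decrease.

A massless thermal gas with $g$ degrees of freedom has $\rho=c\,g^{-1/3}s^{4/3}$, where $s$ is the entropy density and $c=\frac34(45/2\pi^2)^{1/3}$. At $a_1$ the plasma has energy density $\rho_1=E_1+U_1$. Equilibrium maximizes the entropy, and one available state has all the energy in photons and gluons, for which $g=18$. Therefore
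\begin{equation}
c\,s_1^{4/3}\ge18^{1/3}\rho_1 .
\end{equation}

At later times, a particle of momentum $k$ and energy $\omega\ge k$ contributes $\omega+k^2/3\omega\ge4k/3$ to $\rho+p$. At fixed entropy, the sum of $k$ over all particles is smallest for the massless thermal distribution. So $\rho+p\ge\frac43c\,g_*^{-1/3}s^{4/3}$ at every point, in or out of equilibrium. The Higgs field adds a non-negative amount to $\rho+p$. Jensen's inequality and $\langle s\rangle a^3\ge s_1a_1^3$ now give
\begin{equation}
-\frac{\df E}{\df\ln a}\ge3\langle\rho+p\rangle\ge4\eta\rho_1\Big(\frac{a_1}a\Big)^4,\qquad \eta:=\Big(\frac{18}{g_*}\Big)^{1/3}.
\end{equation}
The universe must expand to $a\gg a_1$ with $E\ge0$. Integration yields $E_1\ge\eta(E_1+U_1)$, and so
\begin{equation}
\Vi\ge E_1\ge\frac{\eta}{1-\eta}\,U_1\ge U_1\qquad\text{for }g_*\le144 .
\label{ent}
\end{equation}
The SM with a real singlet and three right-handed neutrinos has $g_*=113$.

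\section{Higgs-portal scalar model after LZ}\label{sec:dm}

We add to the SM a $Z_2$-odd real scalar $S$ and any number of right-handed neutrinos $N_i$:
\begin{equation}
-\mathcal L\supset\frac{m_S^2}2S^2+\frac{\lambda_S}{4!}S^4+\frac\kappa2S^2\Phi^\dagger\Phi
+\Big(Y_{i\alpha}\overline{N_i}\,\tilde\Phi^\dagger\ell_\alpha+\frac{M_i}2\overline{N_i^c}N_i+\text{h.c.}\Big).
\end{equation}
The matrix $Y$ is arbitrary apart from perturbativity. The masses $M_i\le10^{15}\GeV$ need not be equal. Following Ref.~\cite{HKNO}, we take $S=0$ on the cosmological trajectory and allow $169\GeV\le m_t\le178\GeV$.

Escudero Abenza and Hambye~\cite{EH} found that LZ leaves two regions in which a thermal $S$ makes up the DM. The first has $m_\text{DM}\gtrsim20$\,TeV and $\kappa\gtrsim7$. It has a Landau pole below $10^7\GeV$ and cannot be extrapolated to $\Lambda$. The second is the Higgs resonance,\footnote{See Ref.~\cite{Arcadi} for a refined treatment of the freeze-out in this region.}
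\begin{equation}
59.2\GeV\le m_\text{DM}\le62.6\GeV .
\end{equation}
There the spin-independent cross section is $2.3\times10^{-42}\kappa^2\,\text{cm}^2$. The LZ limit of a few times $10^{-48}\,\text{cm}^2$ then implies $|\kappa|\lesssim1.5\times10^{-3}$.

Let $\km$ be the maximum of $|\kappa(\mu)|$ below $\Lambda$. The coupling is multiplicatively renormalized, and under the mild condition~\eqref{mild} of Appendix~\ref{app:rge} it grows by less than a factor of 20. For the surviving model we therefore take
\begin{equation}
\km\le0.03 .
\label{kmax}
\end{equation}

\section{Analysis without right-handed neutrinos}\label{sec:sm}

\subsection{Method of analysis}

We first set $Y=0$ and $\kappa=0$, and mark SM quantities with a bar. Let $m_c$ be the top mass for which $\bar\lambda_\eff(\Lambda)=0$. In Appendix~\ref{app:B} we obtain, from the couplings of Ref.~\cite{Buttazzo} and the one-loop potential,
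\begin{equation}
m_c\simeq171.2\GeV,\qquad
B:=-\frac{\df\bar\lambda_\eff}{\df\ln\varphi}\bigg|_{\varphi=\Lambda,\ m_t=m_c}=(1.6\pm0.2)\times10^{-4},
\label{B}
\end{equation}
and
\begin{equation}
\bar\lambda_\eff(\Lambda)\simeq-0.0066\,\frac{m_t-m_c}{\text{GeV}} .
\label{lin}
\end{equation}
The slope steepens toward smaller $\varphi$. If the zero $\varphi_0$ of $\bar\lambda_\eff$ lies within four $e$-folds below $\Lambda$, then $m_t-m_c<0.2\GeV$, and this shift changes the slope by much less than the error in Eq.~\eqref{B}. In that range,
\begin{equation}
|\bar\lambda_\eff(\varphi)|\ge B\,|\ln(\varphi/\varphi_0)|\qquad(\varphi\le\Lambda).
\label{slope}
\end{equation}

\subsection{Results}

For $m_t=m_c$, Eq.~\eqref{slope} gives $V\ge B\Lambda^4/16e$ at $\varphi_1=e^{-1/4}\Lambda$. Equations~\eqref{r} and \eqref{fric} then imply
\begin{equation}
r\ge r_0:=\frac{r_\Lambda B}{16e}\simeq3.4\times10^{-4}.
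\label{r0}
\end{equation}

For the pole-mass average $m_t=172.4\pm0.7\GeV$ quoted in Ref.~\cite{Hiller}, the central value is $\bar\lambda_\eff(\Lambda)\simeq-0.008$. The coupling varies by only about 5\% over the last decade below $\Lambda$, which dominates the integral in Eq.~\eqref{fric}. Treating it as constant, we find
\begin{equation}
r\gtrsim\frac{r_\Lambda}{24}\frac{\Lambda^2}{\MP^2}\,|\bar\lambda_\eff|=6.4\times10^{-3}\,|\bar\lambda_\eff|\simeq5\times10^{-5}.
\label{meta0}
\end{equation}
A non-minimal coupling lengthens the valley. Using $\df\chi/\df\varphi\ge\sqrt6\,\xi\varphi/(\MP\Omega^2)$ and writing $x=\xi\Lambda^2/\MP^2$, we get
\begin{equation}
r\gtrsim\frac9{16}\,r_\Lambda|\bar\lambda_\eff|\left[\frac{\ln(1+x)}x-\frac1{1+x}\right]^2 .
\label{metaxi}
\end{equation}
For $\xi=100$ this is $0.24\,|\bar\lambda_\eff|\simeq2\times10^{-3}$.\footnote{For this $\xi$, perturbative unitarity around the EW vacuum fails somewhat below $\Lambda$~\cite{Geller}. The validity of $V$ up to $\Lambda$ is then a stronger assumption than at small $\xi$.}

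The potential is still falling at $\Lambda$, so the bottom of the valley lies below $U(\Lambda)$. If the field settles and thermalizes at least this deep, Eq.~\eqref{ent} gives
\begin{equation}
r\ge\frac{r_\Lambda}4|\bar\lambda_\eff(\Lambda)|\simeq0.18 ,
\label{metaT}
\end{equation}
or $0.13$ for $\xi=100$. The observed limit is $r<0.036$~\cite{BK}. Such a history is therefore possible only if $m_t-m_c\lesssim0.3\GeV$ or, at the central top mass, if the SM potential is modified below about $7\times10^{16}\GeV$. The successful examples of Ref.~\cite{BRS} are of the second kind.

\section{Analysis with general right-handed neutrinos}\label{sec:nu}

\subsection{Method of analysis}

A prime denotes the derivative with respect to $\tau=\ln(\mu/173.34\GeV)/16\pi^2$. The scale $\Lambda$ corresponds to $\tau_\Lambda<0.216$. We define
\begin{gather}
u=y_t^2,\qquad X=Y^\dagger Y,\qquad P=\tr X,\qquad Q=\tr X^2,\qquad F=6u^2+2Q,\nonumber\\
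c_1=32g_3^2+9g_2^2+\tfrac{17}3g_Y^2,\qquad c_2=9g_2^2+3g_Y^2,\qquad
G=\tfrac38g_Y^4+\tfrac34g_Y^2g_2^2+\tfrac98g_2^4 .
\end{gather}
Neglecting the Yukawa couplings of the lighter charged fermions, the one-loop renormalization group equations (RGEs) are~\cite{HKNO,Antusch}
\begin{align}
u'&=u\,(9u+2P-c_1/2),\label{ru}\\
Q'&=6\tr X^3+Q\,(12u+4P-c_2),\label{rQ}\\
\lambda'&=24\lambda^2+\lambda\,(12u+4P-c_2)+G-F+\kappa^2/2 .\label{rl}
\end{align}
The gauge couplings run as in the SM. The $i$th row of $Y$ is switched on at $\mu=M_i$. This adds a positive semidefinite matrix to the $3\times3$ matrix $X$, so $Q$ can only jump upward.

As a reference we take an SM solution $(\bar u,\bar\lambda)$ with the same gauge couplings and with $\bar\lambda(0)=\lambda(0)$, but with \emph{its own top Yukawa coupling}. We assume $u(0)\ge0.82$ and $\bar u(0)\le0.93$, which holds when both top masses lie between 169 and 178\,GeV. Let $\tau_0\le\tau_\Lambda$ be the first zero of $\bar\lambda$, and let $\tau_*=\tau_0-1/64\pi^2$ be the point a quarter of an $e$-fold below it. The SM coupling $\bar\lambda$ decreases on $[\tau_*,\tau_0]$.

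\begin{theorem}
For any $Y$ and $M_i$, the solutions of Eqs.~\eqref{ru}--\eqref{rl} on $[0,\tau_\Lambda]$ have the following properties.

\noindent(a) If $\lambda\ge0$ on $[\tau_*,\tau_0]$, then
\begin{equation}
\lambda(\tau_*)\ge0.99\,\bar\lambda(\tau_*)-1.01\,\frac{\km^2}{128\pi^2}.
\label{thma}
\end{equation}
(b) If $\kappa=0$ and $\lambda(\tau_0)\le0$, then $\lambda\le\bar\lambda$ for $\tau\ge\tau_0$, as long as $\bar\lambda$ remains non-positive.
\end{theorem}

\begin{proof}
We use three elementary facts, proved in Appendix~\ref{app:rge}:
\begin{itemize}
\item[(i)] $\bar u<\frac{16}9g_3^2$ and $\bar u<1$.
\item[(ii)] $\bar\lambda<\bar u/2$ for $\tau\le\tau_0$.
\item[(iii)] $u\ge\bar u/2$, and once $u\ge\bar u$ holds it continues to hold.
\end{itemize}
Put $\Delta=\lambda-\bar\lambda$ and $D=F-6\bar u^2$. Subtracting the two equations for the quartic coupling gives
\begin{equation}
\Delta'=k\Delta+J,\qquad \Delta(0)=0,
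\label{Delta}
\end{equation}
where
\begin{equation}
k=24(\lambda+\bar\lambda)+12u+4P-c_2,\qquad
J=-D+4\bar\lambda\,(3u+P-3\bar u)+\kappa^2/2 .
\end{equation}

\emph{Step 1: once $D\ge0$, it stays non-negative.}
After $u$ has reached $\bar u$, this follows from (iii). While $u<\bar u$, drop the non-negative terms containing $P$ and $\tr X^3$ from Eqs.~\eqref{ru} and \eqref{rQ}, and substitute $2Q=D+6(\bar u^2-u^2)$. This gives
\begin{align}
D'&\ge6u^2(18u-c_1)-6\bar u^2(18\bar u-c_1)+2Q(12u-c_2)\nonumber\\
&=(12u-c_2)D+6(\bar u-u)\big[(c_1-c_2-6u)(u+\bar u)-18\bar u^2\big].
\end{align}
For $u<\bar u$ we have $6u(u+\bar u)+18\bar u^2\le18\bar u(u+\bar u)$. The square bracket is therefore at least $(u+\bar u)(32g_3^2-18\bar u)$, which is positive by (i). Hence $D'\ge(12u-c_2)D$ between thresholds. The jumps at the thresholds are upward, so the claim follows.

\emph{Step 2: if $D(\tau)<0$ at some $0<\tau\le\tau_0$, then $\Delta(\tau)>0$.}
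By Step 1, $D<0$ on all of $[0,\tau]$. There $u<\bar u$ and
\begin{equation}
q:=\sqrt Q<q_1:=\sqrt{3(\bar u^2-u^2)} .
\end{equation}
Fact (iii) gives $\bar u+u\ge3(\bar u-u)$, so
\begin{equation}
q_1\ge3(\bar u-u).
\label{q1}
\end{equation}
Since $P\ge q$ and $\bar\lambda\ge0$,
\begin{equation}
J\ge f(q):=2(q_1^2-q^2)+4\bar\lambda\,[\,q-3(\bar u-u)\,].
\end{equation}
By (ii), $f(0)=6(\bar u-u)(\bar u+u-2\bar\lambda)>0$. By Eq.~\eqref{q1}, $f(q_1)\ge0$. The function $f$ is concave, so it is positive on $[0,q_1)$. Thus $J>0$ on $[0,\tau]$, and Eq.~\eqref{Delta} gives $\Delta(\tau)>0$.

\emph{Step 3: proof of (a).}
If $D(\tau_*)<0$, Step 2 suffices. Otherwise $F\ge6\bar u^2$ on $[\tau_*,\tau_0]$. The Cauchy--Schwarz inequality, applied to three copies of $u$ and the three eigenvalues of $X$, gives $3u+P\le\sqrt{3F}$. Hence
\begin{equation}
J-\kappa^2/2\le6\bar u^2-F+4\bar\lambda\,\big(\sqrt{3F}-3\bar u\big).
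\end{equation}
The derivative of the right-hand side with respect to $F$ is at most $-1+\sqrt2\,\bar\lambda/\bar u$, which is negative by (ii). Its maximum is therefore at $F=6\bar u^2$, where it equals $12(\sqrt2-1)\bar u\bar\lambda\le5\bar\lambda$.

On this interval we also have $k\ge-c_2>-4.5$, and $\Delta(\tau_0)\ge0$. Integrating Eq.~\eqref{Delta} backward from $\tau_0$, we obtain
\begin{equation}
\Delta(\tau_*)\ge-\int_{\tau_*}^{\tau_0}e^{-\int_{\tau_*}^\tau k}\,J\,\df\tau
\ge-\frac{1.01}{64\pi^2}\Big[5\bar\lambda(\tau_*)+\frac{\km^2}2\Big].
\end{equation}
Since $5.05/64\pi^2<0.01$, Eq.~\eqref{thma} follows.

\emph{Step 4: proof of (b).}
Now $\Delta(\tau_0)\le0$, so Steps 1 and 2 give $D\ge0$ for $\tau\ge\tau_0$. This implies $3u+P\ge3\bar u$. Indeed, the inequality is obvious if $u\ge\bar u$, and otherwise $P\ge q\ge q_1\ge3(\bar u-u)$. With $\bar\lambda\le0$ and $\kappa=0$ we get $J\le0$, so $\Delta$ stays non-positive.
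\end{proof}

\subsection{Results}\label{sec:res}

To apply the theorem we write $\lambda_\eff=\bar\lambda_\eff+\Delta$. We keep the SM part at next-to-leading order and the difference $\Delta$ at leading-logarithmic order. Higher-order terms evaluated on the reference solution are common to both theories and cancel in Eq.~\eqref{Delta}.

Suppose that $V\ge0$ below $\Lambda$, and choose the reference with top mass $m_c$. Part (a) and Eq.~\eqref{slope} give
\begin{equation}
\lambda_\eff(e^{-1/4}\Lambda)\ge\frac14\Big[0.99\,B-1.01\,\frac{\km^2}{32\pi^2}\Big].
\end{equation}
Inserting this into Eq.~\eqref{fric}, we arrive at our main result:
\begin{equation}
\boxed{\ r\gtrsim3.3\times10^{-4}\left[1-\Big(\frac{\km}{0.22}\Big)^2\right]\ }
\label{main}
\end{equation}
It does not depend on $m_t$, $Y$ or $M_i$. For the surviving DM model, Eq.~\eqref{kmax} makes the bracket larger than $0.98$, so that
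\begin{equation}
r\gtrsim3\times10^{-4}.
\label{abs}
\end{equation}

We add three comments.
\begin{itemize}
\item The height of the potential below $\Lambda$ cannot give an appreciably better bound. A seesaw sector with small Yukawa couplings and $m_t=m_c$ has a barrier within about 5\% of the value used in Eq.~\eqref{r0}.
\item There is no conflict with the points at $r\sim10^{-5}$ in Ref.~\cite{HKNO}. They have $m_\text{DM}\gtrsim600\GeV$, that is, $\kappa\gtrsim0.18$ at the weak scale and a larger value at $\Lambda$. Equation~\eqref{main} shows that no neutrino sector can produce such points without a portal coupling of this size.
\item The following estimate, which is not part of the proof, indicates that the comparison is stable under higher-order corrections. Neutrinos of mass $M$ that lower $\lambda(\Lambda)$ by $\epsilon$ steepen its slope by roughly $\epsilon/\ln(\Lambda/M)\gtrsim\epsilon/34$. The decrease of $m_t$ that restores $\lambda(\Lambda)$ flattens the slope by only about $\epsilon/120$. A relative correction of order one would be needed to reverse the net effect.
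\end{itemize}

Part (b) extends the metastable bounds~\eqref{meta0}--\eqref{metaT} to the seesaw model. They hold whenever $\lambda$ is non-positive at the SM instability scale, which is about $5\times10^{11}\GeV$ at the central top mass~\cite{Hiller}. In particular, they hold for arbitrary neutrinos above that scale if the lighter ones have negligible Yukawa couplings.

\section{Bound for all parameter space}\label{sec:all}

We now drop every assumption on the sign of $V$. We neglect $\kappa$, whose contribution to the slope is below $0.02B$ by Eq.~\eqref{kmax}.

Suppose that $\lambda_\eff\le0$ at $\varphi_0=e^{-L}\Lambda$, with $0<L\le3.25$, and take the reference that vanishes there. By part (b) and Eq.~\eqref{slope}, $U_-\ge\frac14B\varphi^4\ln(\varphi/\varphi_0)$ between $\varphi_0$ and $\Lambda$. The valley then contributes to $\sqrt{r/r_0}$ in Eq.~\eqref{fric} at least
\begin{equation}
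I(L):=\sqrt{6e}\,\frac\Lambda\MP\int_0^L\sqrt{L-z}\;e^{-3z}\,\df z\ \ge\ 0.055\,\frac{L-1/3}{\sqrt L},
\end{equation}
where we used $\sqrt{L-z}\ge(L-z)/\sqrt L$. There are two cases.
\begin{enumerate}
\item The coupling $\lambda_\eff$ is non-positive at some point with $3\le L\le3.25$. Then $\sqrt{r/r_0}\ge I(3)>0.08$.
\item It is positive throughout that interval. Let $\varphi_0=e^{-L}\Lambda$ be its first zero above $e^{-3}\Lambda$; if there is none, Eq.~\eqref{abs} applies. Parts (a) and (b) both hold at $\varphi_0$. Equation~\eqref{fric} with $\varphi_1=e^{-1/4}\varphi_0$ gives
\begin{equation}
\sqrt{r/r_0}\ge0.99\,e^{-2L}+I(L).
\end{equation}
For $L\le1.25$ the first term alone exceeds $0.08$. For $1.25\le L\le3$, the lower estimate of the sum has its minimum, $0.081$, near $L=2.3$.
\end{enumerate}
In both cases $r\ge(0.08)^2r_0$. For any seesaw sector and either sign of the potential, we conclude that
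\begin{equation}
r\gtrsim2\times10^{-6}.
\label{floor}
\end{equation}

\section{Summary and discussion}\label{sec:sum}

At a given instability scale, the SM has the lowest barrier, to within one percent, and the shallowest valley among its type-I seesaw extensions. Together with the present direct-detection limit, this raises the absolute bound for a positive potential from $r>10^{-5}$ to $r\gtrsim3\times10^{-4}$. The bound also holds for any other DM candidate that leaves the running of the SM couplings unchanged. When the potential turns negative, Hubble friction still bounds $r$ from below. Thermal escape from the bottom of the valley is excluded unless the top mass is within about 0.3\,GeV of its critical value.

The comparison theorem is exact for the one-loop RGEs with step-function thresholds. We have not proved its higher-loop analogue. Neutrinos much heavier than $10^{15}\GeV$ are outside our treatment, because their threshold corrections can affect the barrier directly. The numerical coefficients in Eqs.~\eqref{main} and \eqref{floor} inherit the uncertainty of $B$, while Eqs.~\eqref{meta0}--\eqref{metaT} are proportional to $m_t-m_c$.

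As in Ref.~\cite{HKNO}, the barrier bound assumes that the homogeneous field passes over the barrier rather than tunneling through it. The barrier and entropy bounds scale roughly as $\Lambda^4$, and Eq.~\eqref{meta0} scales as $\Lambda^6$. An upper limit on $r$ below these values would thus imply that the Higgs field is not the inflaton, or that its potential is modified below $10^{17}\GeV$.

\appendix
\section{Estimates on renormalization group flow}\label{app:rge}

We use $1.35\le g_3^2(0)\le1.37$. On $[0,\tau_\Lambda]$ the gauge couplings satisfy $g_3^2>0.26$, $g_2^2<0.43$, $g_Y^2<0.21$ and $3<c_2<4.5$.

\paragraph{Fact (i).}
Let $w=g_3^2/\bar u$. From $(g_3^2)'=-14g_3^4$ and Eq.~\eqref{ru} we have $w'\ge g_3^2(2w-9)$. Since $w(0)>1.45$,
\begin{equation}
\tfrac92-w\le3.05\,\big[1+14g_3^2(0)\tau\big]^{1/7}<3.05\times1.27 .
\end{equation}
Thus $w>0.62>9/16$. It follows that $\bar u'<0$, so $\bar u\le0.93$.

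\paragraph{Fact (ii).}
At any point where $\bar\lambda=\bar u/2$,
\begin{equation}
\Big(\bar\lambda-\frac{\bar u}2\Big)'=\frac{\bar u}2\Big(3\bar u+16g_3^2-\frac92g_2^2-\frac16g_Y^2\Big)+G>0 .
\end{equation}
If $\bar\lambda\ge\bar u/2$ held at some $\tau\le\tau_0$, it would therefore persist. This contradicts $\bar\lambda(\tau_0)=0$.

\paragraph{Fact (iii).}
The quantity $\zeta=\bar u/u-1$ obeys $\zeta'\le9\bar u\zeta$. So $\zeta\le0$ persists. Moreover $\zeta(0)<1/7$, which gives $\zeta\le e^{9\times0.216}/7<1$.

\paragraph{Growth of the portal coupling.}
The one-loop equation is $\kappa'=\kappa\,(12\lambda+\lambda_S+4\kappa+6u+2P-c_2/2)$. Suppose that
\begin{equation}
12\lambda+\lambda_S+6u+2P\le15 ,
\label{mild}
\end{equation}
as is the case, for example, if $\lambda\le0.13$, $u\le0.95$, $\lambda_S\le\sqrt{4\pi}$ and $P\le2$. While $|\kappa|\le0.03$ we have $(\ln|\kappa|)'<13.7$. The growth factor is then below $e^{13.7\times0.216}<20$, which gives Eq.~\eqref{kmax}. The comparison theorem does not use condition~\eqref{mild}.

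\section{Slope of the critical potential}\label{app:B}

Let $\delta=m_t/\text{GeV}-173.34$. For $M_h=125.15\GeV$ and $\alpha_3(M_Z)=0.1184$, Sec.~4.1 of Ref.~\cite{Buttazzo} gives, at $\mu=1.22\times10^{19}\GeV$,
\begin{gather}
\sqrt{5/3}\,g_Y=0.6154+0.0003\,\delta,\qquad g_2=0.5055,\qquad g_3=0.4873,\nonumber\\
y_t=0.3825+0.0051\,\delta,\qquad\lambda=-0.0143-0.0066\,\delta .
\end{gather}
We take $\delta=-2.12$ and check below that this is the critical value.

The interval down to $\Lambda$ has length $0.0304$ in $\tau$, so one midpoint step suffices. Including the two-loop terms, the rates at the midpoint are
\begin{equation}
(g_Y^{-2})'=-13.75,\quad(g_2^{-2})'=6.27,\quad(g_3^{-2})'=14.07,\quad(\ln y_t)'=-2.26 .
\end{equation}
They lead to the following values.
\begin{center}
\begin{tabular}{l|ccccc}
$\mu$ & $g_Y^2$ & $g_2^2$ & $g_3^2$ & $\bar u$ & $G-6\bar u^2$\\ \hline
$1.22\times10^{19}\GeV$ & 0.2268 & 0.2555 & 0.2375 & 0.1382 & $+0.0217$\\
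midpoint & 0.2165 & 0.2619 & 0.2502 & 0.1479 & $+0.0061$\\
$\Lambda$ & 0.2071 & 0.2686 & 0.2643 & 0.1585 & $-0.0118$
\end{tabular}
\end{center}
Simpson's rule for Eq.~\eqref{rl} takes $\bar\lambda$ from $-3.1\times10^{-4}$ at the upper scale to $-5.0\times10^{-4}$ at $\Lambda$.

In the Landau gauge, with $\mu=\varphi$ and without the negligible scalar loops,
\begin{equation}
\bar\lambda_\eff=\bar\lambda+\frac1{16\pi^2}\sum_{i=t,W,Z}n_ix_i^2(\ln x_i-C_i).
\label{CW}
\end{equation}
Here $n_i=(-12,6,3)$, $x_i=\big(\bar u/2,\ g_2^2/4,\ (g_2^2+g_Y^2)/4\big)$ and $C_i=(3/2,5/6,5/6)$. At $\Lambda$ the correction is $(0.304-0.096-0.126)/16\pi^2=5.2\times10^{-4}$. It cancels $\bar\lambda(\Lambda)$, which confirms $m_c\simeq171.2\GeV$. This is close to the stability boundary of 171.1\,GeV found in Ref.~\cite{Hiller}. The running and the correction~\eqref{CW} change the coefficient $-0.0066$ of $\delta$ by less than 3\%, which gives Eq.~\eqref{lin}.

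The slope $16\pi^2\,\df\bar\lambda_\eff/\df\ln\varphi$ at $\Lambda$ has four contributions:
\begin{itemize}
\item $G-6\bar u^2=-0.0118$.
\item $\bar\lambda\,(12\bar u-c_2)=+0.0006$.
\item The two-loop beta function~\cite{Buttazzo}, whose pure-gauge and top-dependent parts nearly cancel: $(0.075-0.072)/16\pi^2\simeq2\times10^{-5}$.
\item The derivative of the correction in Eq.~\eqref{CW}:
\[
\frac1{16\pi^2}\sum_in_i(x_i^2)'\big(\ln x_i-C_i+\tfrac12\big)=\frac{-2.45+0.28-0.06}{16\pi^2}=-0.0141 .
\]
\end{itemize}
The sum is $-0.0253$, so $B=1.6\times10^{-4}$.

The last contribution is comparable to the first only because $G$ and $6\bar u^2$ nearly cancel. Since $(G-6\bar u^2)'\simeq1.25$, it amounts to evaluating the one-loop beta function at $\mu\simeq0.2\varphi$, near the field-dependent masses. The positive sign of this derivative also shows that the slope steepens toward smaller $\varphi$, as used in Eq.~\eqref{slope}.

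Raising $\alpha_3(M_Z)$ by $0.0007$ shifts the input values of $y_t$ and $\lambda$ by $-0.0021$ and $+0.0018$~\cite{Buttazzo}. After $m_t$ is readjusted to criticality, an error of $0.0009$ in $\alpha_3$ changes $y_t$ by about $0.001$ and $B$ by about $10^{-5}$. In Eq.~\eqref{B} we have doubled this as an allowance for the Higgs mass and for higher orders.

\end{document}
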